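\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fits}{\rightsquigarrow}

\begin{document}

\title{Packing symplectic manifolds by adding tents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlenk's theorem on explicit maximal symplectic
packings of balls and of rational and ruled $4$-manifolds. The balls are
embedded by a closed formula, and their disjointness is an inequality between
piecewise linear functions of one variable.
\end{abstract}

\maketitle

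\section{Introduction}

Let $B^{2n}(c)=\{z\in\C^n \mid \pi|z|^2<c\}$ be the open ball of \emph{size}
$c$. For a $2n$-dimensional symplectic manifold $M$ of finite volume, let
$c_k(M)$ be the supremum of those $c$ for which $k$ disjoint copies of
$B^{2n}(c)$ embed symplectically into $M$. The $k$'th packing number is
\[
p_k(M)=\frac{k\,c_k(M)^n}{n!\,\operatorname{Vol}M}.
\]
A packing by $k$ balls of size $c_k(M)$ is \emph{maximal}. It is \emph{full}
if moreover $p_k(M)=1$.

The numbers $c_k$ of $\CP^2$ and of ruled symplectic $4$-manifolds are known
through the work of Gromov \cite{G}, McDuff and Polterovich \cite{MP}, Biran
\cite{B}, and Buse and Pinsonnault \cite{BP}. Their methods do not exhibit the
balls. Early explicit maximal packings are due to Karshon \cite{K} and Traynor
\cite{T}. Schlenk \cite{S} recovered these in dimension four and found many
more. Cases left open in \cite{S} were later treated by Wieck \cite{W}, by
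symplectic tunnelling, and by Opshtein \cite{O}, who starts from singular
curves and Liouville flows.

We reprove the main result of \cite{S}, with all its ranges of parameters.
The manifolds in Table~\ref{t:main} are described in Section~\ref{s:models}.

\begin{theorem}[Schlenk]\label{main}
In each line of Table~\ref{t:main}, the number $c_k(M)$ has the stated value,
and $k$ disjoint open balls of this size embed symplectically into $M$. Given
$c<c_k(M)$, the embedding can be chosen so that on the concentric balls of
size $c$ it is given by a closed formula in standard coordinates on $M$.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}\hline
$M$ & $k$ & $c_k(M)$\\ \hline
$B^{2n}(\mu)$, $\CP^n(\mu)$, $n\ge2$ & $l^n$ & $\mu/l$\\
 & $2\le k\le 2^n$ & $\mu/2$\\
$B^4(\mu)$, $\CP^2(\mu)$ & $5,6$ & $2\mu/5$\\ \hline
$S^2(a)\times S^2(b)$, $a\ge b$ & $\lceil k/2\rceil b\le a$ & $b$\\
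 & $3,4$ & $\min\{b,\frac{a+b}3\}$\\
 & $5$ & $\min\{b,\frac{a+2b}5\}$\\
 & $6$ & $\min\{b,\frac{a+2b}5,\frac{2a+2b}7\}$\\
 & $7$, if $3a\ge5b$ & $\min\{b,\frac{a+3b}7\}$\\ \hline
$X(\alpha,\beta)$, $\mu=\alpha+\beta$
 & $\lfloor k/2\rfloor\beta\le\alpha$ & $\beta$\\
 & $2,3$ & $\min\{\beta,\frac\mu2\}$\\
 & $4$ & $\min\{\beta,\frac{\alpha+2\beta}4\}$\\
 & $5$ & $\min\{\beta,\frac{\alpha+2\beta}4,\frac{2\mu}5\}$\\
 & $6$, if $\beta\le\alpha$ & $\min\{\beta,\frac{\alpha+3\beta}6\}$\\
 & $6$, if $\beta\ge4\alpha$ & $2\mu/5$\\
 & $l(2m-l)$, if $\mu/\beta=m/l$ & $\beta/l$\\ \hline
$Y_g(a,b)$ & $\lceil k/2\rceil b\le a$ & $b$\\
$Y_g(a,b)$, $\Sigma(a)\times\Sigma'(b)$
 & $2ml^2$, if $a=mb$ or $b=ma$ & $\min\{a,b\}/l$\\ \hline
$E(a,b)$, $a\le b$ & $1$, $2$, or $k=b/a$ & $\min\{a,b/k\}$\\ \hline
\end{tabular}
\medskip
\caption{The maximal packings; $l$ and $m$ are positive integers.}
\label{t:main}
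\end{table}

In \cite{S}, a ball is placed in the product of a planar shape and a square by
means of prescribed families of loops. The shapes are then fitted together in
a series of pictures that change with the parameters. For six and seven balls
in $S^2\times S^2$ the pictures describe packings of $\CP^2$, which must still
be blown up twice and blown down once.

Here we record only the lengths of the slices of a shape in one fixed
direction. For a ball these lengths form a \emph{tent}, a function whose graph
is a triangle with base and height $c$. Balls can be packed as soon as the sum
of their tents lies below the slice lengths of the moment polygon
(Proposition~\ref{stack}). One configuration of tents, with four variants
(Lemma~\ref{four}), then gives every four-dimensional case that is not a plain
subdivision. The construction uses no pictures and no blowing up or down. As
in \cite{S}, the packings are maximal because of the known obstructions from
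holomorphic spheres, which we quote.

Several of the ideas used are not new. Treating a ball as a Lagrangian
product and wrapping it around a torus is due to Traynor \cite{T}, and the use
of flexible shapes is due to Schlenk \cite{S}. The diamonds and shears of
Latschev, McDuff and Schlenk \cite{LMS} are the closest relatives of our maps,
and the map in Lemma~\ref{slide} is of the kind used for lifting in symplectic
folding \cite{LM1}. Layers of balls with prescribed area profiles also appear
in the recent preprint \cite{OA} on higher dimensions. Our contribution is the
formula in Lemma~\ref{strip} and the reduction of Schlenk's list to
Lemma~\ref{four}.

Section~\ref{s:numbers} describes the manifolds and gives the upper bounds.
Section~\ref{s:four} packs $\CP^2$, the $4$-ball and the ruled surfaces, and
Section~\ref{s:higher} packs ellipsoids and balls of any dimension.

\section{The manifolds and the bounds on their packing numbers}
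\label{s:numbers}

\subsection{Models}\label{s:models}
Let $S^1=\R/\Z$ and $\TT^2=S^1\times S^1$, and give $\R^2\times\TT^2$ the form
$dx_1\wedge dy_1+dx_2\wedge dy_2$. We use the open polygons
\begin{gather*}
\triangle(\mu)=\{x_1,x_2>0,\ x_1+x_2<\mu\},\qquad
R(a,b)=(0,a)\times(0,b),\\
Q(\alpha,\beta)=\triangle(\alpha+\beta)\cap\{x_2<\beta\}.
\end{gather*}
Polar coordinates $(x,y)\mapsto\sqrt{x/\pi}\,e^{2\pi iy}$ embed
$(0,\infty)\times S^1$ symplectically into $\C$. Hence
$\triangle(\mu)\times\TT^2\subset B^4(\mu)$, and $R(a,b)\times\TT^2$ lies in
the product of two discs of areas $a$ and $b$.

The projective space $\CP^n(\mu)$, whose lines have area $\mu$, contains
$B^{2n}(\mu)$ as the complement of a hyperplane. We write $\Sigma(a)$ for a
closed oriented surface of area $a$ and any genus. It contains an open disc of
full area, so $\Sigma(a)\times\Sigma'(b)$ contains $R(a,b)\times\TT^2$.

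We write $X(\alpha,\beta)$ for the non-trivial $S^2$-bundle over $S^2$, viewed
as the blow-up of $\CP^2(\alpha+\beta)$ with exceptional sphere of area
$\alpha$. Its fibres have area $\beta$. It is toric, and action-angle
coordinates identify a dense open subset with $Q(\alpha,\beta)\times\TT^2$.
(In \cite{S} it is called $(S^2\ltimes S^2,\omega_{ab})$, with
$a=\alpha+\beta/2$ and $b=\beta$.)

We write $Y_g(a,b)$ for either of the two orientable $S^2$-bundles over a
surface of genus $g\ge1$, with fibre area $b$ and volume $ab$. The trivial one
is $\Sigma(a)\times S^2(b)$. For the other we take the flat bundle over
$\Sigma(a)$ in which the first pair of standard generators of $\pi_1$ acts on
$S^2(b)$ by half-turns about perpendicular axes, and the remaining generators
act trivially. This bundle is non-trivial, since the lifts of the half-turns
to $\mathrm{SU}(2)$ anticommute. It carries the locally split K\"ahler form,
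and it is a product over a disc of full area. So both bundles contain
$R(a,b)\times\TT^2$.

By \cite{Ta,LM2}, these models account for all symplectic forms on $\CP^2$ and
on ruled surfaces, up to diffeomorphism. Finally,
$E(a_1,\dots,a_n)=\{z\in\C^n\mid\sum_j\pi|z_j|^2/a_j<1\}$.

\subsection{Upper bounds}\label{s:upper}
In the lines $k=l^n$, $k=l(2m-l)$, $k=2ml^2$ and $k=b/a$ of
Table~\ref{t:main}, the stated value is the volume bound. Gromov's
nonsqueezing and two-ball theorems \cite[0.3]{G} give $c_1(E(a,b))\le a$ and
$c_2(B^{2n}(\mu))\le\mu/2$. The latter also holds for $\CP^n(\mu)$, see
\cite[Remark~2.1.E]{MP}, and it gives $c_2(E(a,b))\le b/2$ because
$E(a,b)\subset B^4(b)$.

The other bounds come from the following standard fact. It holds because the
classes of symplectic exceptional spheres do not change when the form on a
blow-up is deformed; see \cite{M,MP} and also \cite{B}.

\begin{proposition}\label{obstruction}
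Let $C$ be an irreducible curve in a closed K\"ahler surface $(M,\omega)$, with
multiplicities $m_1,\dots,m_j\ge1$ at $j$ distinct points. Suppose that its
proper transform in the blow-up at these points is a smooth sphere of
self-intersection $-1$. Then $(m_1+\dots+m_j)\,c_k(M)\le\int_C\omega$ for all
$k\ge j$.
\end{proposition}

We apply it to the curves below, with $i=1,2,3$. The blown-up points are
smooth points of $C$, except that one of the six points on the nodal curve is
its node.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llcl}\hline
M & C & j & \text{bound}\\ \hline
\text{ruled} & \text{fibre} & 1 & c_k\le b \text{ (or $\beta$)}\\
S^2(a)\times S^2(b) & \text{graph of a map of degree } i & 2i+1
 & (2i+1)c_k\le a+ib\\
S^2(a)\times S^2(b) & \text{one-nodal, of bidegree } (2,2) & 6
 & 7c_k\le 2a+2b\\
X(\alpha,\beta) & \text{section with } C\cdot C=2i-1 & 2i
 & 2i\,c_k\le\alpha+i\beta\\
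\CP^2(\mu),\ X(\alpha,\beta) & \text{generic conic} & 5 & 5c_k\le2\mu\\ \hline
\end{array}
\]
Thus every value in Table~\ref{t:main} is an upper bound for $c_k(M)$. It
remains to construct the packings.

\section{Explicit maximal packings in dimension four}\label{s:four}

\subsection{How to turn discs into intervals}

\begin{lemma}\label{strip}
For $\delta>0$ and $z=p+iq$ put
\[
\xi=\delta p+\tfrac12\,p\sqrt{p^2+\delta^2},\qquad
\eta=\frac{q}{\xi'(p)},\qquad
\sigma_\delta(z)=(x,y)=\Bigl(\pi\xi(1+\eta^2),\ \tfrac1\pi\arctan\eta\Bigr).
\]
Then $\sigma_\delta\colon\C\to\R\times(-\frac12,\frac12)$ is a
symplectomorphism, and $|x|\le\frac\pi2(|z|+\delta)^2$.
\end{lemma}

\begin{proof}
The inequality between the arithmetic and geometric means gives
\[
\xi'=\delta+\tfrac12\Bigl(\sqrt{p^2+\delta^2}
 +\frac{p^2}{\sqrt{p^2+\delta^2}}\Bigr)\ge|p|+\delta,
\qquad 2|\xi|\le(|p|+\delta)^2 .
\]
So $(p,q)\mapsto(\xi,\eta)$ and $(\xi,\eta)\mapsto(x,y)$ are diffeomorphisms,
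and $dx\wedge dy=d\xi\wedge d\eta=dp\wedge dq$. Moreover,
\[
|x|=\pi|\xi|+\pi q^2\frac{|\xi|}{(\xi')^2}
\le\frac\pi2\bigl((|p|+\delta)^2+q^2\bigr)\le\frac\pi2(|z|+\delta)^2.
\qedhere
\]
\end{proof}

All our embeddings depend on the parameter $\delta$. We write $X\fits Y$ if
there are maps $\Phi_\delta$, smooth in $\delta>0$, with the following
property. For each compact $K\subset X$ there is a compact $K'\subset Y$ such
that, for all small $\delta$, the map $\Phi_\delta$ is a symplectic embedding
near $K$ and $\Phi_\delta(K)\subset K'$. Composing maps with the same $\delta$
shows that $\fits$ is transitive.

\begin{lemma}\label{slide}
Let $(N,\omega)$ be a symplectic manifold and $H\colon N\to I$ a proper smooth
map to an open interval. Let $u,v\colon I\to\R$ be continuous and piecewise
linear, with finitely many pieces. Then, with $u$ and $v$ evaluated at $H(w)$,
\[
\{(w,z)\in N\times\C\mid\pi|z|^2<v-u\}\ \fits\
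\{(w,x,y)\in N\times\R\times S^1\mid u<x<v\}.
\]
\end{lemma}

\begin{proof}
Write $\frac12(u+v)$ as an affine function plus a sum
$\sum_j\kappa_j|s-s_j|$. Replacing each $|s-s_j|$ by
$\sqrt{(s-s_j)^2+\delta^2}$ gives a smooth function $G_\delta(s)$. Put
$G=G_\delta\circ H$, and let $\varphi^y$ be the flow of the vector field $V$
with $\iota_V\omega=dG$. It preserves $H$ and is therefore complete. The
diffeomorphism $(w,x,y)\mapsto(\varphi^y(w),x+G(w),y)$ of
$N\times\R\times(-\frac12,\frac12)$ pulls $\omega+dx\wedge dy$ back to
\[
(\omega+dy\wedge dG)+(dx+dG)\wedge dy=\omega+dx\wedge dy .
\]
Hence
\begin{equation}\label{formula}
\Phi_\delta(w,z)=\bigl(\varphi^y(w),\ x+G(w),\ y \bmod 1\bigr),
\qquad (x,y)=\sigma_\delta(z),
\end{equation}
is a symplectic embedding $N\times\C\to N\times\R\times S^1$ preserving $H$.

On a compact subset $K$ of the source we have $\pi|z|^2\le v-u-4\varepsilon$
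for some $\varepsilon>0$. By Lemma~\ref{strip}, for small $\delta$ we have on
$K$
\[
\bigl|x+G-\tfrac12(u+v)\bigr|\le\tfrac\pi2|z|^2+\varepsilon
\le\tfrac12(v-u)-\varepsilon .
\]
So $\Phi_\delta(K)$ lies in the compact set
$\{H\in H(K),\ u+\varepsilon\le x\le v-\varepsilon\}$.
\end{proof}

In every application below, $\varphi^y$ merely rotates angle coordinates, so
\eqref{formula} is a closed formula. To reach balls of exactly the maximal
size we use a standard limiting argument; compare \cite{PV}.

\begin{lemma}\label{limit}
Let $X$ be a finite disjoint union of open balls, and let $X\fits Y$. Given a
compact $K\subset X$, there is a symplectic embedding $X\to Y$ which equals
some $\Phi_\delta$ on $K$.
\end{lemma}

\begin{proof}
Exhaust $X$ by unions of closed concentric balls
$K\subset K_1\subset K_2\subset\cdots$. Choose $\delta_1>\delta_2>\cdots$ such
that $\Phi_\delta$ embeds $K_j$ into $Y$ for all $\delta\le\delta_j$. Since
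$H^1(K_j;\R)=0$, the isotopy $\Phi_\delta|_{K_j}$,
$\delta\in[\delta_{j+1},\delta_j]$, is Hamiltonian. Cutting off its
Hamiltonian gives a symplectomorphism $\psi_j$ of $Y$ with
$\psi_j\circ\Phi_{\delta_{j+1}}=\Phi_{\delta_j}$ on $K_j$. The embeddings
$\psi_1\circ\dots\circ\psi_{j-1}\circ\Phi_{\delta_j}\colon K_j\to Y$ extend
one another, and their union is the required map.
\end{proof}

\subsection{How to stack balls}
From now on we use on $\R^2\times\TT^2$ the coordinates
\[
(t,\theta,x,y)=(x_1+x_2,\ y_1,\ x_2,\ y_2-y_1),
\]
in which the form is $dt\wedge d\theta+dx\wedge dy$. An open convex polygon
$\Omega$ can be written as $\{\gamma(t)<x<\gamma(t)+h(t)\}$, and we call the
slice length $h$ its \emph{profile}. The profiles of our polygons are
\[
\begin{array}{lll}
\triangle(\mu): & h(t)=t & \text{on } (0,\mu),\\
Q(\alpha,\beta): & h(t)=\min\{t,\beta\} & \text{on } (0,\alpha+\beta),\\
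R(a,b),\ a\ge b: & h(t)=\min\{t,b,a+b-t\} & \text{on } (0,a+b),
\end{array}
\]
and they vanish elsewhere.

\begin{definition}
Fix $c>0$. For $t_0\le t_1\le t_0+c$, the \emph{tent} $T[t_0,t_1]$ of size $c$
is the function that vanishes outside its \emph{base} $(t_0,t_0+c)$ and whose
graph over the base is the top of the triangle with vertices $(t_0,0)$,
$(t_1,c)$, $(t_0+c,0)$. It jumps at $t_1$ if $t_1$ is an end of the base, and
it is continuous otherwise.

A function $h$ \emph{carries} the tents $f_1,\dots,f_k$ if
$f_1+\dots+f_k\le h$ outside a finite set, and no $f_j$ jumps at a point in
the base of any $f_i$.
\end{definition}

\begin{proposition}\label{stack}
Suppose that the profile of $\Omega$ carries tents $f_1,\dots,f_k$ of size
$c$, with bases $I_1,\dots,I_k$. Put $\gamma_i=\gamma+f_1+\dots+f_{i-1}$. Then
the sets
\[
U_i=\{(t,x)\mid t\in I_i,\ \gamma_i(t)<x<\gamma_i(t)+f_i(t)\}
\]
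are disjoint open subsets of $\Omega$, and $B^4(c)\fits U_i\times\TT^2$ for
each $i$.
\end{proposition}

\begin{proof}
The functions $\gamma$, $h$ and $f_j$ are continuous on $I_i$, so
$f_1+\dots+f_i\le h$ on all of $I_i$. The first claim follows.

Write $f_i=T[t_0,t_0+\lambda c]$ with $0\le\lambda\le1$. At height $s$, the
horizontal chord of its triangle has the endpoints
\[
u(s)=t_0+\lambda s,\qquad v(s)=t_0+c-(1-\lambda)s,
\]
and $v(s)-u(s)=c-s$. Lemma~\ref{slide}, with $N=\C$, $H=\pi|w|^2$ and these
$u,v$, gives
\[
B^4(c)\ \fits\ \{(t,\theta,w)\in I_i\times S^1\times\C\mid\pi|w|^2<f_i(t)\}.
\]
Now apply Lemma~\ref{slide} again, with $N=I_i\times S^1$, $H=t$,
$u=\gamma_i$ and $v=\gamma_i+f_i$. It takes the set on the right to
$U_i\times\TT^2$.
\end{proof}

By Lemma~\ref{limit}, the open ball $B^4(c)$ itself embeds into
$U_i\times\TT^2$. Both have volume $c^2/2$, so the image is the explicit set
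$U_i\times\TT^2$ up to measure zero. It now suffices to find $k$ tents of size
$c$, where $c$ is the value in Table~\ref{t:main}.

\subsection{Maximal packings from a grid}\label{s:grid}
The lines on which $x_1$, $x_2$ or $x_1+x_2$ is a multiple of $c$ cut the
plane into triangles. The profile of each of them is a tent of size $c$, so by
Proposition~\ref{stack} each triangle in $\Omega$ gives one ball. For positive
integers $l,m$, the polygons
\[
\triangle(lc),\qquad R(mc,lc),\qquad Q((m-l)c,lc)\quad(m>l)
\]
consist of $l^2$, $2ml$ and $l(2m-l)$ triangles. This gives the full packings
in the lines $k=l^2$, $k=2ml^2$ and $k=l(2m-l)$.

Taking $c=b$, we see that $R(a,b)$ contains $k$ triangles if
$\lceil k/2\rceil b\le a$. Taking $c=\beta$, we see that $Q(\alpha,\beta)$
contains $k$ triangles if $\lfloor k/2\rfloor\beta\le\alpha$. These conditions
hold whenever a minimum in Table~\ref{t:main} equals $b$ or $\beta$. So we are
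done with $Y_g(a,b)$, and for the other ruled surfaces we may assume $c<b$ or
$c<\beta$.

\subsection{Maximal packings of rational ruled surfaces}

\begin{lemma}\label{four}
Let $c<b<2c$ and $d=2c-b$. Let $h$ be a concave function on $[0,\mu]$ with
\[
h(t)\ge\min\{t,\ b,\ \mu+c-t\}.
\]
Then $h$ carries tents of size $c$, with bases in $(0,\mu)$ and with jumps
only at $c$ and $\mu$, in the following numbers:
\begin{enumerate}
\item[(i)] three, if $\mu=2c$;
\item[(ii)] four, if $\mu=2c+d$, $d\le c/2$ and $h(b)\ge b$;
\item[(iii)] five, if $\mu=2c+d$ and $d\ge c/2$;
\item[(iv)] six, if $\mu=2c+2d$ and $d\ge c/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases we start with $T[0,c]$, $T[c,c]$ and $T[\mu-c,\mu]$. On $(0,c)$
their sum is $t\le h(t)$. On $(c,\mu)$ they leave the room
\[
r(t)=h(t)-(2c-t)_+-(t-\mu+c)_+ ,
\]
where $s_+=\max\{s,0\}$. This function is concave on $[c,\mu]$, and it is
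non-negative at both ends because $h(c)\ge c$ and $h(\mu)\ge c$. Hence
$r\ge0$, which proves (i). By concavity, a further piecewise linear function
lies below $r$ as soon as it does so at its corners.

In case (ii) we add $T[c,b]$. It fits because
\[
r(b)\ge b-d-(c-2d)=c .
\]

In case (iii) we add $T[c,c+d]$ and $T[c+d,2c]$, and in case (iv) also
$T[2c,2c+d]$. Each of these tents rises while its predecessor falls. Their sum
therefore rises linearly from $0$ to $c$ on $[c,c+d]$, equals $c$ on
$[c+d,\mu-d]$, and then falls linearly to $0$. It reaches $0$ at $2c+d=\mu$ in
case (iii) and at $3c\le\mu$ in case (iv). Since $d\ge c/2$ we have
$c+d\ge b$, so $h\ge b$ on $[c+d,\mu-d]$. At both ends of this interval,
\[
r=h-(c-d)\ge b-(c-d)=c . \qedhere
\]
\end{proof}

For $X(\alpha,\beta)$ we apply the lemma to the profile of $Q(\alpha,\beta)$,
with $b=\beta$ and $\mu=\alpha+\beta$. For $S^2(a)\times S^2(b)$ we apply it
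to the profile of $R(a,b)$, with $\mu=a+b-c$. In that case we get one tent
more than the lemma states, because on $(\mu,\mu+c)$ the profile is the tent
$T[\mu,\mu]$. Both profiles satisfy $h(b)=b$.

Table~\ref{t:cases} lists the cases. In its unstarred lines we have $c<b<2c$,
and $d\ge c/2$ is equivalent to $3c\ge2b$. In its starred lines we have
$b\ge3c/2$, and we use the lemma with $3c/2$ in place of $b$, so that $d=c/2$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llllll}\hline
polygon & $k$ & range & $c$ & $\mu$ & case\\ \hline
$R(a,b)$ & $3,4$ & $b\le a<2b$ & $(a+b)/3$ & $2c$ & (i)\\
 & $5$ & $b\le a\le\frac43b$ & $(a+2b)/5$ & $2c+d$ & (ii)\\
 & $5,6$ & $\frac43b\le a<3b$ & $(a+2b)/5$ & $2c+d$ & (iii)\\
 & $6$ & $b\le a\le\frac43b$ & $(2a+2b)/7$ & $5c/2$ & (iii)$^*$\\
 & $7$ & $\frac53b\le a<4b$ & $(a+3b)/7$ & $2c+2d$ & (iv)\\ \hline
$Q(\alpha,\beta)$ & $2,3$ & $\alpha<\beta$ & $(\alpha+\beta)/2$ & $2c$ & (i)\\
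 & $4$ & $\alpha\le\frac23\beta$ & $(\alpha+2\beta)/4$ & $2c+d$ & (ii)\\
 & $4,5$ & $\frac23\beta\le\alpha<2\beta$ & $(\alpha+2\beta)/4$ & $2c+d$
 & (iii)\\
 & $5$ & $\alpha\le\frac23\beta$ & $(2\alpha+2\beta)/5$ & $5c/2$
 & (iii)$^*$\\
 & $6$ & $\beta\le\alpha<3\beta$ & $(\alpha+3\beta)/6$ & $2c+2d$
 & (iv)\\ \hline
\end{tabular}
\medskip
\caption{The applications of Lemma~\ref{four}.}\label{t:cases}
\end{table}

Together with Section~\ref{s:grid}, this settles all ruled cases except that
of six balls in $X(\alpha,\beta)$ with $\beta\ge4\alpha$.

\subsection{Six balls in the $4$-ball, in $\CP^2$ and in $X(\alpha,\beta)$}
Rescale so that $\mu=5$ and $c=2$. By Lemma~\ref{four}\,(iii) with $b=3$, the
function $\min\{t,3,7-t\}$ carries five tents. On $(0,5)$ we have
\[
\min\{t,3,7-t\}+T[3,5]=\min\{t,4\},
\]
so $\min\{t,4\}$ carries six. This function lies below the profile of
$\triangle(5)$. It also lies below the profile of $Q(\alpha,\beta)$ if
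$\beta\ge4\alpha$, because then $\beta\ge4$. We obtain the remaining packing
of $X(\alpha,\beta)$, and the packings of $B^4(\mu)$ and $\CP^2(\mu)$ by five
and six balls.

\section{Maximal packings of ellipsoids and in higher dimensions}
\label{s:higher}

\begin{lemma}\label{ellipsoid}
For $n\ge2$ and $l\ge1$,
\[
\coprod_{i=1}^lE(a_1,\dots,a_{n-1},a_n/l)\ \fits\ E(a_1,\dots,a_n).
\]
\end{lemma}

\begin{proof}
Let $N=\C^{n-1}$, $H=\sum_{j<n}\pi|w_j|^2/a_j$ and $f(s)=a_n(1-s)/l$. The
small ellipsoid is $\{\pi|z|^2<f(H)\}$. Lemma~\ref{slide}, with $u=(i-1)f$ and
$v=if$, takes its $i$'th copy to the layer $\{(i-1)f(H)<x<if(H)\}$. These
layers are disjoint subsets of $\{0<x<lf(H)\}$, which polar coordinates embed
into $E(a_1,\dots,a_n)$.
\end{proof}

For $n=2$ and $l=k$, the lemma puts $k$ copies of $E(a,b/k)$ into $E(a,b)$,
and each contains a ball of size $\min\{a,b/k\}$. Applying the lemma to the
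$n$ coordinates in turn puts $l^n$ copies of $B^{2n}(\mu/l)$ into
$B^{2n}(\mu)\subset\CP^n(\mu)$. For $2\le k\le2^n$ we keep $k$ of the balls
obtained with $l=2$. In view of Lemma~\ref{limit} and Section~\ref{s:upper},
the proof of Theorem~\ref{main} is complete. \qed

\medskip
The proof of Proposition~\ref{stack} used only affine endpoints $u$ and $v$
for the chords of a tent, whereas Lemma~\ref{slide} allows piecewise linear
ones.

\begin{question}
Can the maximal packings of the $4$-ball by seven and eight balls be obtained
just as briefly from such bent tents?
\end{question}

\end{document}
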